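\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{booktabs}
\usepackage[sc]{mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\capa}{\operatorname{cap}}

\title{Finding Robust Stable Matchings\\ by Cutting the Preference Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that one entry of one preference list in a stable matching instance is moved up, the error being drawn from a given distribution. Mai and Vazirani showed that one max-flow computation finds a stable matching that is most likely to remain stable, together with a partial order that generates the sublattice of all such matchings.

We give a short proof of their theorem, incomplete lists included. The vertices of our network are the gaps in the preference lists. A constant number of edges per acceptable pair makes its finite cuts correspond to the stable matchings, and each error adds one edge, whose ends are read off the lists. We assume only the Gale--Shapley theorem and the basic facts about maximum flows. The proof does not use rotations, the lattice theorem, Birkhoff's theorem or linear programming.
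\end{abstract}

\section{Introduction}
\label{sec.intro}

Gale and Shapley \cite{GS62} proved that every two-sided market with strict preferences has a stable matching. There may be exponentially many, and much of the subsequent theory concerns how to choose among them; see \cite{Knu76,GI89}. Mai and Vazirani \cite{MV18} proposed choosing one that is likely to survive an error in the input.

Their model is as follows. Let $A$ be an instance on $n$ boys and $n$ girls. An \emph{upward shift}, or simply a \emph{shift}, moves one entry of one agent's list to an earlier position, keeping the other entries in order. The set $D$ of all shifts has size $O(n^3)$. We use the same letter $B$ for a shift and for the instance it produces. One shift is drawn from a given distribution $p$ on $D$. A stable matching $M$ of $A$ is \emph{robust} if, among all stable matchings of $A$, it minimizes the failure probability
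\[
q(M)=\sum_{B\in D:\ M \text{ is not stable for } B} p_B .
\]

We give a new proof of the main theorem of \cite{MV18}, stated here with an explicit bound on the work done outside the flow computation.

\begin{theorem}
\label{thm.main}
Let $A$ be a stable matching instance, whose lists may be incomplete, and let $p$ be a distribution on $D$. The robust stable matchings form a sublattice $\Lc_0$ of the lattice $\Lc_A$ of stable matchings of $A$. One max-flow computation in a network with $O(n^2)$ vertices, and $O(n^3)$ further steps, suffice to find:
\begin{itemize}
\item a robust stable matching;
\item a partial order $\Pi_0$ on $O(n^2)$ elements whose lattice of closed sets is isomorphic to $\Lc_0$.
\end{itemize}
The matching that corresponds to a given closed set can be retrieved in $O(n^2)$ steps.
\end{theorem}

As in \cite{MV18}, the order $\Pi_0$ is given by reachability in a directed acyclic graph.

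\subsection{Overview of results and technical ideas}
\label{sec.overview}

Call a statement of the form ``agent $v$ gets one of its first $k$ choices'' a \emph{threshold}. A pair blocks a matching exactly when two thresholds fail, one for the boy and one for the girl. A shift destabilizes a stable matching under a condition of the very same form, with one of the two thresholds moved up (Lemma~\ref{lem.shift}). We therefore take the thresholds as the vertices of a network, with boys and girls oriented oppositely. Stability for $A$ is then expressed by edges of infinite capacity, and stability for $B$ by one edge of capacity $p_B$.

The only difficulty is that a cut chooses a partner for each agent separately, and these choices must be mutual. The condition ``$b$ chooses $g$ if and only if $g$ chooses $b$'' involves four thresholds, whereas an edge relates two. We resolve this with one bit of information per pair, namely whether $bg$ lies in some stable matching. If it does not, we forbid both choices. If it does, then in every stable matching $b$ does worse than $g$ exactly when $g$ does better than $b$, and vice versa, so we may tie the four thresholds together two by two. These local rules already describe all stable matchings (Theorem~\ref{thm.cuts}). The robust stable matchings are then the minimum cuts, and Theorem~\ref{thm.main} follows by inspecting the residual graph.

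For comparison, the proof in \cite{MV18} starts from the rotation poset. It shows that the matchings destroyed by a shift form a sublattice, that at most one rotation enters this sublattice and at most one leaves it, and that these rotations can be computed. It reaches a flow problem through an integer program, its relaxation and the dual. Shifts in boys' lists, incomplete lists and the sublattice property of $\Lc_0$ each get an additional argument, and the retrieval of matchings from $\Pi_0$ is taken from a companion paper. Our proof needs none of these steps, nor the theory of rotations beneath them.

\subsection{Related work}
\label{sec.related}

Gangam, Mai, Raju and Vazirani \cite{GMRV22,GMRV26} studied matchings that are stable for every one of several nearby instances, allowing more general changes to the lists. Chen, Skowron and Sorge \cite{CSS21} studied matchings that survive any $d$ swaps. Both lines of work use rotations, and both ask for stability under all permitted errors rather than with maximum probability. We know of no earlier proof of Theorem~\ref{thm.main} other than that of \cite{MV18}. From it we keep the plan of charging each shift to one edge and reading $\Pi_0$ from the residual graph. Our Lemma~\ref{lem.shift} is the blocking-pair observation of \cite[Section 3.1]{MV18}, recast in terms of two thresholds.

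Optimizing over stable matchings by a minimum cut goes back to Irving, Leather and Gusfield \cite{ILG87}. Faenza, Foussoul and He \cite{FFH25} characterized the problems that can be written as minimum cuts on rotations, and Cai and Thomas \cite{CT19} simplified the construction of the rotation poset. Descriptions that avoid rotations are also known, including the irreducible matchings of \cite{GI89} and Feder's 2-SAT representation \cite{Fed92}.

The closest construction to ours is that of Fleiner, Frank and Kir\'aly \cite{FFK24}, who used it for minimum-cost, packing and covering problems. Their digraph has one $s$--$t$ path per girl, made of her stable pairs. Its other edges are derived from the girl-best stable matching containing each stable pair. Its correctness rests on the lattice theorem, after a reduction to perfect matchings. We instead keep the full lists of both sides. This makes all edges local, removes the need for the lattice theorem and the reduction, and supplies both ends of each shift's edge.

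Several ingredients are borrowed. Threshold variables appear in a Boolean encoding of stable marriage by Gent et al.\ \cite{GIMPS01}, and laying out the two sides' lists in opposite directions underlies the rounding method of Teo and Sethuraman \cite{TS98}. Lemmas~\ref{lem.opposite} and~\ref{lem.pairs} are classical, and Lemma~\ref{lem.poset} is due to Picard and Queyranne \cite{PQ80}. We prove all three, so that the whole argument is on the page. Our contribution is the local network of Section~\ref{sec.structure} and the proof that it yields.

\section{Preliminaries}

\subsection{The stable matching problem}

An instance specifies a set of \emph{acceptable} boy--girl pairs. Each agent $v$ has a strictly ordered list of its $d(v)\le n$ acceptable partners, best first, and prefers each of them to being unmatched. A \emph{matching} is a set of disjoint acceptable pairs. An acceptable pair \emph{blocks} a matching if each of its members strictly prefers the other to what the matching provides. A matching is \emph{stable} if no pair blocks it.

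A \emph{rank vector} $r$ assigns to each agent $v$ a number $r(v)\in\{1,\dots,d(v)+1\}$. The rank vector of a matching gives the position of $v$'s partner in $v$'s list, or $d(v)+1$ if $v$ is unmatched. Positions always refer to the lists of $A$. We say that an acceptable pair $bg$ \emph{has positions $(i,j)$} if $g$ is $i$th in $b$'s list and $b$ is $j$th in $g$'s list. Such a pair blocks a matching with rank vector $r$ exactly when $r(b)>i$ and $r(g)>j$.

We use the theorem of Gale and Shapley in the following form \cite{GS62,GI89}. The deferred acceptance algorithm, with free boys proposing in any order, ends with the \emph{boy-optimal} matching: a stable matching that every boy weakly prefers to every other stable matching. Each boy proposes to each girl at most once, and a proposal takes constant time.

\subsection{The lattice of stable matchings}

For stable matchings $M$ and $M'$, the \emph{meet} $M\wedge M'$ gives each boy the smaller of his two ranks and the \emph{join} $M\vee M'$ gives him the larger. The lattice theorem says that both are stable matchings; this will come out of our proof. A \emph{sublattice} of the resulting lattice $\Lc_A$ is a subset closed under meet and join. A subset of a partial order is \emph{closed} if it contains all predecessors of its elements. The closed sets form a lattice under intersection and union.

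\subsection{Stable pairs}

A pair is \emph{stable} if it belongs to some stable matching. The first lemma says that the two members of such a pair have opposite interests; see \cite{Knu76,GS85,GI89}.

\begin{lemma}
\label{lem.opposite}
Any two stable matchings $M$ and $M'$ of an instance match the same agents. If a pair lies in exactly one of them, then one of its members strictly prefers $M$ and the other strictly prefers $M'$.
\end{lemma}

\begin{proof}
Let $X$ be the set of agents who strictly prefer $M$, and $X'$ the set of those who strictly prefer $M'$. Every other agent has the same partner in both matchings, or is unmatched in both. An agent $v\in X$ has a partner $w$ in $M$, and $vw\notin M'$, so $w\in X\cup X'$. Since $vw$ does not block $M'$, we get $w\in X'$. Thus $M$ maps $X$ injectively into $X'$. Likewise $M'$ maps $X'$ injectively into $X$. Hence $|X|=|X'|$, and each of $M$ and $M'$ matches $X$ perfectly to $X'$. Both claims follow.
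\end{proof}

The second lemma finds the stable pairs by truncating lists, as in \cite{KMP90}.

\begin{lemma}
\label{lem.pairs}
The stable pairs of $A$ can be found in $O(n^3)$ steps.
\end{lemma}

\begin{proof}
Given an acceptable pair $bg$, obtain $A'$ from $A$ by deleting all pairs $b'g$ with $b'$ after $b$ in $g$'s list. Let $M'$ be the boy-optimal matching of $A'$. We claim that $bg$ is stable for $A$ if and only if $bg\in M'$.

If $bg\in M'$, then no deleted pair blocks $M'$, so $M'$ is stable for $A$. Conversely, a stable matching $M$ of $A$ that contains $bg$ is also stable for $A'$. If $bg\notin M'$, then $b$ strictly prefers $M'$. By Lemma~\ref{lem.opposite}, $g$ is then matched in $M'$ to someone worse than $b$. This is impossible, since $b$ is last in her list in $A'$.

For a fixed girl $g$, one run of deferred acceptance performs all the tests. Shorten her list from the bottom, one boy at a time, letting her reject all deleted boys, and resume the run after each deletion. This is a valid run on the shortened instance, because she has never rejected a remaining boy in favor of a deleted one. The cost is $O(n^2)$ per girl.
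\end{proof}

\section{Structural Results}
\label{sec.structure}

\subsection{The stable matchings are the finite cuts of a network}

Create a vertex $(v,k)$ for each agent $v$ and each $k\in\{0,\dots,d(v)\}$. It stands for the gap after the first $k$ entries of $v$'s list. Identify the vertices $(b,0)$ of all boys to form the source $s$, and the vertices $(g,0)$ of all girls to form the sink $t$. At most $2n^2+2$ vertices remain. A \emph{cut} is a vertex set $S$ that contains $s$ but not $t$. Its capacity $\capa(S)$ is the total capacity of the edges leaving it. Every rank vector $r$ defines a cut
\[
S(r)=\{(b,k): b \text{ a boy},\ r(b)>k\}\ \cup\ \{(g,k): g \text{ a girl},\ r(g)\le k\},
\]
from which $r$ can be read back. For a matching $M$ with rank vector $r$, write $S(M)=S(r)$.

For each acceptable pair $bg$, with positions $(i,j)$, add the following edges, all of infinite capacity. A double arrow denotes an edge in each direction. The last column is immediate from the definition of $S(r)$.

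\begin{center}
\begin{tabular}{clll}
\toprule
Type & Added for & Edges & None of them leaves $S(r)$ iff\\
\midrule
1 & every pair & $(b,i)\to(b,i-1)$ & (no condition)\\
  &            & $(g,j-1)\to(g,j)$ & \\
\addlinespace
2 & every pair & $(b,i)\to(g,j)$ & $r(b)\le i$ or $r(g)\le j$\\
\addlinespace
3 & stable pairs & $(b,i-1)\leftrightarrow(g,j)$ & $r(b)\ge i \Leftrightarrow r(g)\le j$, and\\
  &              & $(b,i)\leftrightarrow(g,j-1)$ & $r(b)> i \Leftrightarrow r(g)< j$\\
\addlinespace
4 & all other pairs & $(b,i-1)\to(b,i)$ & $r(b)\ne i$, and\\
  &                 & $(g,j)\to(g,j-1)$ & $r(g)\ne j$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}
\label{thm.cuts}
The map $M\mapsto S(M)$ is a bijection from the stable matchings of $A$ to the cuts of finite capacity. It takes meet to intersection and join to union.
\end{theorem}

\begin{proof}
Let $M$ be stable, with rank vector $r$. The conditions of type 2 hold because no pair blocks $M$, and those of type 4 because $M$ contains only stable pairs. For type 3, let $bg$ be a stable pair with positions $(i,j)$. If $bg\in M$, then $r(b)=i$ and $r(g)=j$. Otherwise, apply Lemma~\ref{lem.opposite} to $M$ and a stable matching that contains $bg$. It gives either $r(b)<i$ and $r(g)>j$, or $r(b)>i$ and $r(g)<j$. Both equivalences hold in all three cases, so $S(M)$ has finite capacity.

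Conversely, let $S$ be a cut of finite capacity. By the edges of type 1, $S$ contains an initial segment of each boy's vertices and a final segment of each girl's. The former includes $s$ and the latter excludes $t$, so $S=S(r)$ for a unique rank vector $r$. For every acceptable pair $bg$, with positions $(i,j)$, we have
\[
r(b)=i \iff r(g)=j .
\]
Indeed, for a stable pair this follows from the two equivalences of type 3, and for any other pair both sides are false by type 4. So the choices made by $r$ are mutual, that is, $r$ is the rank vector of a unique matching. By type 2, this matching is stable.

Finally, let $M$ and $M'$ be stable. An edge that leaves $S(M)\cap S(M')$ or $S(M)\cup S(M')$ also leaves $S(M)$ or $S(M')$. Hence the intersection and the union have finite capacity, and so they come from stable matchings. By the definition of $S(r)$, the first gives each boy the smaller of his two ranks and the second gives him the larger.
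\end{proof}

\subsection{Each shift is a single edge}

Let $bg$ have positions $(i,j)$. For a shift $B$ in which one of these two agents promotes the other, define the edge
\[
e_B=\begin{cases}
(b,i)\to(g,k-1) & \text{if $g$ moves $b$ up to position $k<j$,}\\
(b,k-1)\to(g,j) & \text{if $b$ moves $g$ up to position $k<i$.}
\end{cases}
\]

\begin{lemma}
\label{lem.shift}
A stable matching $M$ of $A$ is unstable for $B$ if and only if $e_B$ leaves $S(M)$.
\end{lemma}

\begin{proof}
Let $r$ be the rank vector of $M$, and suppose that $g$ moves $b$ to position $k$. Every preference that holds in $B$ but not in $A$ is a preference of $g$ for $b$ over another boy. So only $bg$ can block $M$ in $B$. It does so exactly when $b$ strictly prefers $g$ to what $M$ gives him, and $g$ is not matched to one of the $k-1$ boys who still precede $b$. This says that $r(b)>i$ and $r(g)>k-1$, that is, $(b,i)\in S(M)$ and $(g,k-1)\notin S(M)$.

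If $b$ moves $g$ to position $k$, the same argument gives the condition $r(b)>k-1$ and $r(g)>j$, that is, $(b,k-1)\in S(M)$ and $(g,j)\notin S(M)$.
\end{proof}

\section{A Robust Stable Matching from One Maximum Flow}
\label{sec.algorithm}

The algorithm is as follows.
\begin{enumerate}
\item Find the stable pairs of $A$ and build the edges of types 1--4.
\item For each $B\in D$, add the edge $e_B$ with capacity $p_B$. Call the resulting network $N$.
\item Find a maximum $s$--$t$ flow $f$ in $N$. Let $S_0$ be the set of vertices reachable from $s$ in the residual graph, and output the matching $M$ with $S(M)=S_0$.
\end{enumerate}
Since $A$ has a stable matching, $N$ has a finite cut, so a maximum flow exists. By the max-flow min-cut theorem \cite{FF56}, its value $|f|$ equals the minimum capacity of a cut, and $S_0$ is a minimum cut.

\begin{lemma}
\label{lem.robust}
The map $M\mapsto S(M)$ is a bijection from the robust stable matchings to the minimum cuts of $N$.
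\end{lemma}

\begin{proof}
By Theorem~\ref{thm.cuts}, the finite cuts of $N$ are the sets $S(M)$ with $M$ stable for $A$. By Lemma~\ref{lem.shift}, $\capa(S(M))=q(M)$ for each such $M$.
\end{proof}

Thus the output is robust. The network has $O(n^2)$ vertices and $O(n^3)$ edges, so by Lemma~\ref{lem.pairs} everything except the flow computation takes $O(n^3)$ steps. This proves the first item of Theorem~\ref{thm.main}.

\section{A Partial Order for the Sublattice of Robust Stable Matchings}
\label{sec.rep}

In this section, reachability refers to the residual graph of $f$. Let $T_0$ be the set of vertices from which $t$ is reachable. It is disjoint from $S_0$, since $t\notin S_0$. The elements of $\Pi_0$ are the strongly connected components of the residual graph that lie outside $S_0\cup T_0$. We put $C\preceq C'$ if $C$ is reachable from $C'$.

\begin{lemma}[\cite{PQ80}]
\label{lem.poset}
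The map $I\mapsto S_0\cup\bigcup_{C\in I}C$ is a bijection from the closed sets of $\Pi_0$ to the minimum cuts of $N$. It preserves intersection and union.
\end{lemma}

\begin{proof}
For any cut $S$, flow conservation shows that $\capa(S)-|f|$ is the total residual capacity leaving $S$. So $S$ is a minimum cut if and only if no residual edge leaves it. Such a cut contains $S_0$, avoids $T_0$, and is a union of components that is closed under reachability. It is therefore the image of a closed set.

Conversely, let $I$ be closed. No residual edge leaves $S_0$. A residual edge that starts in a component $C\in I$ cannot end in $T_0$, so it ends in $S_0$ or in a component $C'\preceq C$, which belongs to $I$. Hence the image of $I$ is a minimum cut. The map is injective and preserves both operations because the elements of $\Pi_0$ are disjoint from each other and from $S_0$.
\end{proof}

Lemmas~\ref{lem.robust} and~\ref{lem.poset} give a bijection from the closed sets of $\Pi_0$ to the robust stable matchings. By Theorem~\ref{thm.cuts}, it takes intersection and union to the meet and join of $\Lc_A$. Hence the robust stable matchings form a sublattice $\Lc_0$, and the bijection is a lattice isomorphism.

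There are $O(n^2)$ components, and they and the edges between them are found in time linear in the size of $N$. To retrieve the matching of a closed set, form its cut $S$ and match each boy $b$ to his $i$th choice, where $i$ is the least index with $(b,i)\notin S$. If there is no such index, leave him unmatched. This takes $O(n^2)$ steps, and the proof of Theorem~\ref{thm.main} is complete.

\section{Discussion}

The edges of types 1--4 do not depend on the errors. The same network therefore minimizes any nonnegatively weighted sum of events of the form ``boy $b$ gets none of his first $i$ choices and girl $g$ gets none of her first $j$ choices'', and represents all the minimizers.

The restriction to a single upward shift enters only in Lemma~\ref{lem.shift}, where it makes failure an event of this form. A downward shift, or several simultaneous shifts, can create several potential blocking pairs. Failure is then a union of events, and adding one edge for each could count it more than once. Our argument does not settle these cases, which were posed as open problems in \cite{MV18}.

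\begin{thebibliography}{GIMPS01}

\bibitem[CSS21]{CSS21}
J.~Chen, P.~Skowron, and M.~Sorge.
Matchings under preferences: Strength of stability and trade-offs.
\emph{ACM Transactions on Economics and Computation}, 2021. arXiv:1902.10535.

\bibitem[CT19]{CT19}
L.~Cai and C.~Thomas.
Representing all stable matchings by walking a maximal chain.
arXiv:1910.04401, 2019.

\bibitem[Fed92]{Fed92}
T.~Feder.
A new fixed point approach for stable networks and stable marriages.
\emph{Journal of Computer and System Sciences}, 45:233--284, 1992.

\bibitem[FF56]{FF56}
L.~R. Ford and D.~R. Fulkerson.
Maximal flow through a network.
\emph{Canadian Journal of Mathematics}, 8:399--404, 1956.

\bibitem[FFH25]{FFH25}
Y.~Faenza, A.~Foussoul, and C.~He.
Minimum cut representability of stable matching problems.
arXiv:2504.04577, 2025.

\bibitem[FFK24]{FFK24}
T.~Fleiner, A.~Frank, and T.~Kir\'aly.
A new approach to bipartite stable matching optimization.
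arXiv:2409.04885, 2024.

\bibitem[GI89]{GI89}
D.~Gusfield and R.~W. Irving.
\emph{The Stable Marriage Problem: Structure and Algorithms}.
MIT Press, 1989.

\bibitem[GIMPS01]{GIMPS01}
I.~P. Gent, R.~W. Irving, D.~F. Manlove, P.~Prosser, and B.~M. Smith.
A constraint programming approach to the stable marriage problem.
In \emph{Principles and Practice of Constraint Programming (CP)}, 2001.

\bibitem[GMRV22]{GMRV22}
R.~R. Gangam, T.~Mai, N.~Raju, and V.~V. Vazirani.
A structural and algorithmic study of stable matching lattices of ``nearby'' instances, with applications.
In \emph{FSTTCS}, 2022. arXiv:1804.05537.

\bibitem[GMRV26]{GMRV26}
R.~R. Gangam, T.~Mai, N.~Raju, and V.~V. Vazirani.
Robust stable matchings: Dealing with changes in preferences.
arXiv:2601.07959, 2026.

\bibitem[GS62]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69:9--15, 1962.

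\bibitem[GS85]{GS85}
D.~Gale and M.~Sotomayor.
Some remarks on the stable matching problem.
\emph{Discrete Applied Mathematics}, 11:223--232, 1985.

\bibitem[ILG87]{ILG87}
R.~W. Irving, P.~Leather, and D.~Gusfield.
An efficient algorithm for the ``optimal'' stable marriage.
\emph{Journal of the ACM}, 34:532--543, 1987.

\bibitem[KMP90]{KMP90}
D.~E. Knuth, R.~Motwani, and B.~Pittel.
Stable husbands.
\emph{Random Structures and Algorithms}, 1:1--14, 1990.

\bibitem[Knu76]{Knu76}
D.~E. Knuth.
\emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}.
Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem[MV18]{MV18}
T.~Mai and V.~V. Vazirani.
Finding stable matchings that are robust to errors in the input.
In \emph{ESA}, LIPIcs 112, 60:1--60:11, 2018. We refer to the full version, arXiv:1804.00553.

\bibitem[PQ80]{PQ80}
J.-C. Picard and M.~Queyranne.
On the structure of all minimum cuts in a network and applications.
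\emph{Mathematical Programming Study}, 13:8--16, 1980.

\bibitem[TS98]{TS98}
C.-P. Teo and J.~Sethuraman.
The geometry of fractional stable matchings and its applications.
\emph{Mathematics of Operations Research}, 23:874--891, 1998.

\end{thebibliography}

\end{document}
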